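\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tO}{\widetilde O}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Windows of oscillatory instability of gap solitons in a deep optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the linear stability of fundamental gap solitons of the
one-dimensional Gross--Pitaevskii equation with repulsive interactions and a deep
cosine potential. We prove that every spectral band produces an exponentially
narrow window of oscillatory instability, and we find its position, width and
growth rate to leading order. Apart from thin layers at the gap edges, the first
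gap contains one such window, and the soliton is stable on both sides of it. In
the second gap, instability is caused by the dipole and breathing oscillations of
the soliton and by nothing else. The proofs rest on an Evans function which
reduces, with an exponentially small error, to a quadratic polynomial in the
Floquet multiplier.
\end{abstract}

\maketitle

\section{Introduction}

A cigar-shaped repulsive Bose--Einstein condensate in an optical lattice of depth
$V_0>0$ is modelled by the Gross--Pitaevskii equation (GPE)
\begin{equation}\label{gpe}
 i\Psi_t=-\Psi_{xx}-V_0\cos(2x)\Psi+|\Psi|^2\Psi .
\end{equation}
Its localized solutions $\Psi=e^{-i\mu t}u(x)$, with the chemical potential $\mu$
in a gap of the linear spectrum, are known as \emph{gap solitons}. The
\emph{fundamental gap soliton} (FGS) has one dominant peak, located in one well of
the lattice. It is the building block of more complex states \cite{ZW09,AA13}.

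A gap soliton has Bloch bands both above and below its chemical potential, so its
perturbations can carry energy of either sign. A resonance between the two kinds
can produce an \emph{oscillatory instability} (OI), that is, a quartet of complex
eigenvalues. This mechanism was identified, by asymptotic and numerical methods,
for Bragg solitons \cite{BPZ98}, for discrete dark solitons \cite{JK99} and for
solitons in periodic potentials \cite{Louis03,PSK04}. A rigorous perturbation
theory for embedded eigenvalues of negative energy was given in \cite{CPV05}.

The closest earlier work is that of Kizin, Zezyulin and Alfimov \cite{KZA16}, who
computed the Evans function of the FGS for $V_0=3,6,9$. In the first gap they
found a narrow window of OI and a wider interval reaching the upper gap edge, with
the unstable region covering about 15--20\% of the gap. In the second gap they
found the FGS to be mostly unstable. Where no unstable eigenvalue was detected,
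stability was left as a conjecture. The computations were extended to pairs of
FGSs in \cite{Kizin16}.

The published rigorous results known to us do not describe these OIs. They concern
real unstable eigenvalues for piecewise constant coefficients \cite{MSJ12},
complexes of well-separated pulses \cite{BdR25}, or the tight-binding reduction to
a discrete equation \cite{PS07,FS14}. In the discrete equation the single-site
soliton is stable at weak coupling \cite{PKF05,PS11}. However, that model keeps
one band only and discards the oscillations of the condensate inside its well.

In this paper we solve the stability problem for the full equation (\ref{gpe}) in
a deep lattice, with an interaction energy comparable to the width of the gap. For
sufficiently large $V_0$, and outside thin layers at the gap edges, the outcomes
are as follows.
\begin{itemize}
\item[1.] Each band produces a window of OI through a resonance with the dipole
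oscillation of the soliton. The width of the window and the growth rate are
explicit multiples of the width of that band.
\item[2.] In the first gap there is one such window, about $0.6$ below the upper
edge. Elsewhere the FGS is linearly stable. Thus the stability conjectured in
\cite{KZA16} holds in deep lattices, while the wide unstable interval found there
does not persist.
\item[3.] In the second gap the FGS is stable except at resonances of its dipole
and breathing oscillations. Both kinds of resonance do cause OIs.
\end{itemize}

Section~\ref{sec:fam} introduces the solitons, Sec.~\ref{sec:stab} presents the
stability results, and Sec.~\ref{sec:concl} concludes. The technical proofs are
given in three appendices.

\section{Families of gap solitons}\label{sec:fam}

Put
\[
 h=(2V_0)^{-1/2},\qquad x=\sqrt h\,y,\qquad \nu=h(\mu+V_0),\qquad
 u(x)=h^{-1/2}\phi(y).
\]
The stationary GPE becomes
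\begin{equation}\label{stat}
 (H-\nu)\phi+\phi^3=0,\qquad H=-\partial_y^2+W,\qquad W=h^{-1}\sin^2(\sqrt h\,y).
\end{equation}
The period of $W$ is $2\ell$, where $\ell=\pi/(2\sqrt h)$. Let
$d(y)=\int_0^y\sqrt W$ and $\ep=e^{-d(\ell)}=e^{-1/h}$. We write $\tO(\ep^k)$ for
a quantity that is $O(\ep^{k-\eta})$ for every $\eta>0$. In particular, all powers
of $h$ are $\tO(1)$.

The spectrum of $H$ consists of bands $[E_n,E_n+B_n]$, $n=0,1,\dots$, and the
$n$th gap lies between bands $n-1$ and $n$. In the original units, band $n$ has
lower edge $\mu_n=E_n/h-V_0$ and width $\beta_n=B_n/h$. The classical asymptotics
for the Mathieu equation \cite{DLMF} give
\begin{equation}\label{bands}
 E_n=2n+1-\frac h4(2n^2+2n+1)+O(h^2),\qquad
 \beta_0\sim\frac{16}{\sqrt\pi}(2V_0)^{3/4}e^{-2\sqrt{2V_0}} .
\end{equation}

Fix an arbitrarily small $\delta\in(0,1/6)$ and an arbitrarily large $M\ge2$. We
call $\nu$, and the corresponding $\mu$, \emph{admissible} if
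\begin{equation}\label{adm}
 1+\delta\le\nu\le1/\delta,\qquad \dist(\nu,\spec H)\ge h^M .
\end{equation}
All estimates below are uniform for admissible $\nu$ and bounded spectral
parameters.

As $h\to0$, the central well becomes harmonic. For $\nu>1$ let $\Phi$ be the
unique positive minimizer of $\int[\Phi'^2+(y^2-\nu)\Phi^2+\Phi^4/2]\,dy$. It is
even, decreases for $y>0$, depends analytically on $\nu$, and solves
$-\Phi''+(y^2-\nu)\Phi+\Phi^3=0$. Its norm and mean square size are
\[
 N(\nu)=\int_{\mathbb R}\Phi^2dy,\qquad P(\nu)=\frac1N\int_{\mathbb R}y^2\Phi^2dy .
\]
By the FGS we mean the following continuation of $\Phi$, constructed in
Appendix~\ref{app:cell}.

\begin{proposition}\label{prop:ex}
For small $h$ and admissible $\nu$, Eq.~(\ref{stat}) has a real even solution
$\phi$, smooth in $\nu$, such that $|\phi(y)|\le C_\eta e^{-(1-\eta)d(|y|)}$ for
every $\eta>0$ and $\|\partial_\nu\phi\|_{L^2(\mathbb R)}=\tO(1)$. The norms of
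$\phi-\Phi$ and $\partial_\nu(\phi-\Phi)$ in $H^1(-\ell,\ell)$ tend to zero as
$h\to0$.
\end{proposition}

\section{Stability of gap solitons}\label{sec:stab}

\subsection{Statement of the problem and the method}

Replacing $\phi$ by $\phi+pe^{\lambda t}+\bar qe^{\bar\lambda t}$, with
$\lambda=-i\omega/h$, and linearizing the GPE, we obtain for $X=(p,q)^T$
\begin{equation}\label{bdg}
 (H-\nu+\phi^2T)X=\omega JX,\qquad
 T=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad
 J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
In terms of $a=p+q$ and $b=p-q$ this reads
\[
 L_+a=\omega b,\qquad L_-b=\omega a,\qquad
 L_-=H-\nu+\phi^2,\quad L_+=H-\nu+3\phi^2 .
\]
The soliton is \emph{linearly stable} if the whole spectrum in $\omega$ is real.
The term $\phi^2T$ is a relatively compact perturbation of a self-adjoint problem,
so the nonreal spectrum consists of isolated eigenvalues. They are symmetric under
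$\omega\to-\omega$ and $\omega\to\bar\omega$. Even and odd $X$ can be treated
separately.

The \emph{limit problem} is (\ref{bdg}) with $W$ and $\phi$ replaced by $y^2$ and
$\Phi$. Denote its positive eigenvalues by $\Omega_j(\nu)$ and its eigenfunctions
by $(p_j^0,q_j^0)$. Far from the soliton, $q$ solves $Hq=(\nu-\omega)q$.
Accordingly, we call $(\nu_0,j,n)$ a \emph{resonance} if
\begin{equation}\label{res}
 \nu_0-\Omega_j(\nu_0)=2n+1 .
\end{equation}
Let $F_n$ be the $n$th Hermite function, normalized in $L^2(\mathbb R)$. The next
auxiliary lemma is proved in Appendix~\ref{app:harm}.

\begin{lemma}\label{lem:harm}
(a) The spectrum of the limit problem consists of $\pm\Omega_j$, $j\ge1$, and an
algebraically double zero eigenvalue with eigenvector $(\Phi,-\Phi)$. Each
$\Omega_j$ is analytic in $\nu$ and simple in its parity class, and one can
normalize $\int_{\mathbb R}[(p_j^0)^2-(q_j^0)^2]=1$. The dipole mode is odd, with
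$\Omega_1=2$. The breathing mode is even, with $2\sqrt3<\Omega_2<4$. All other
modes have $\Omega_j>4$.

(b) One has
\begin{equation}\label{Pbounds}
 \frac{47P}{10}-\frac{27}{40P}\le\nu<5P-\frac3{4P},\qquad
 \Omega_2^2\le\frac{62}5+\frac9{10P^2}.
\end{equation}

(c) At a resonance, the coupling constant
$\gamma=\lim_{y\to\infty}(q_j^0/F_n)^2$ exists. For the dipole resonance
$(2n+3,1,n)$ it equals
\begin{equation}\label{gamma}
 \gamma_n=\frac{n+1}{N}\lim_{y\to\infty}
 \left(\frac{\Phi(y)}{F_{n+1}(y)}\right)^2\bigg|_{\nu=2n+3}>0 .
\end{equation}
It is also positive at every breathing resonance $(\nu_0,2,0)$.
\end{lemma}

The identity $\Omega_1=2$ is Kohn's theorem \cite{Kohn61}. The numbers $2\sqrt3$
and $4$ are the familiar Thomas--Fermi and ideal-gas values of the breathing
frequency \cite{MS02}.

Our method is to match solutions in the central well to Bloch waves at the top of
the barrier, $y=\ell$. Appendix~\ref{app:evans} defines real frequencies
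$\hat\omega_j(\nu)=\Omega_j(\nu)+o(1)$, smooth in $\nu$, which include the
anharmonic and tunnelling shifts. The distance from exact resonance, in units of
half the bandwidth, is
\begin{equation}\label{Delta}
 \Delta=\frac{2}{B_n}\big(\nu-\hat\omega_j(\nu)-E_n\big)-1 .
\end{equation}
The result of the matching is the following criterion.

\begin{proposition}\label{prop:crit}
Let $h\to0$ and $\nu\to\nu_0$ along an admissible sequence.

(a) Suppose that (\ref{bdg}) has nonreal eigenvalues $\omega$, $\re\omega\ge0$,
with eigenfunctions of a fixed parity. Then, along a subsequence, there is a
resonance $(\nu_0,j,n)$ such that mode $j$ has that parity, $\omega\to\Omega_j$,
and $\nu-\hat\omega_j-E_n=\tO(\ep^2)$.

(b) Let $(\nu_0,j,n)$ be a resonance with $\gamma>0$. Assume that
$\Delta\to\Delta_\infty\in[-\infty,\infty]$ and
\begin{equation}\label{nonres}
 \dist(\nu+\hat\omega_j,\spec H)\ge h^M .
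\end{equation}
Consider eigenvalues that tend to $\Omega_j$ in the parity class of mode $j$. If
$\Delta_\infty^2>1+2\gamma$, they are real for small $h$. If
$\Delta_\infty^2<1+2\gamma$, there is exactly one nonreal pair,
\begin{equation}\label{pair}
 \omega=\hat\omega_j+\frac{B_n}2\left[\frac{\gamma}{1+2\gamma}
 \Big(\Delta_\infty\pm i\sqrt{1+2\gamma-\Delta_\infty^2}\Big)+o(1)\right].
\end{equation}

(c) The dipole frequency satisfies $\hat\omega_1=2-2hP(\nu_0)+o(h)$ and
$\partial_\nu\hat\omega_1=o(1)$.
\end{proposition}

\subsection{Linear stability results}

Write $P_n=P(2n+3)$. Both bounds on $\nu$ in (\ref{Pbounds}) increase with $P$,
so substitution gives
\begin{equation}\label{Pn}
 0.789<P_0<0.815,\quad 1.13<P_1<1.19,\quad 1.5<P_2<1.59,\quad
 P_n<\frac{n+1}2\ \ (n\ge3).
\end{equation}
In the theorems below, $\theta>0$ is arbitrarily small, $\mu$ is admissible, and
$V_0$ exceeds a threshold depending only on $\delta$, $M$ and $\theta$.

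\begin{theorem}[Dipole windows]\label{th:dip}
For each $n\ge0$ with $2n+3<1/\delta$ there is a chemical potential
\begin{equation}\label{centre}
 \mu_n^*=\mu_{n+1}-(2P_n-n-1)+o(1),\qquad V_0\to\infty,
\end{equation}
with the following property. Put $\Delta_n=2(\mu-\mu_n^*)/\beta_n$. If
$|\Delta_n|\le\sqrt{1+2\gamma_n}-\theta$, the FGS has a quartet of eigenvalues
with odd eigenfunctions, and
\begin{equation}\label{rate}
 |\re\lambda|=\frac{\beta_n}2\left[\frac{\gamma_n}{1+2\gamma_n}
 \sqrt{1+2\gamma_n-\Delta_n^2}+o(1)\right],\qquad
 |\im\lambda|=2\sqrt{2V_0}-2P_n+o(1).
\end{equation}
This window lies in gap $n+1$ for $n=0,1,2$ and in gap $n+2$ for $n\ge3$.
\end{theorem}

\begin{theorem}[First gap]\label{th:one}
In the first gap the FGS is linearly stable whenever
$|\Delta_0|\ge\sqrt{1+2\gamma_0}+\theta$. For
$|\Delta_0|\le\sqrt{1+2\gamma_0}-\theta$, the quartet (\ref{rate}) is the only
spectrum off the imaginary axis.
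\end{theorem}

Thus the window in the first gap has asymptotic width $\beta_0\sqrt{1+2\gamma_0}$
and maximal growth rate $\beta_0\gamma_0/(2\sqrt{1+2\gamma_0})$. Its distance from
the upper gap edge tends to $2P_0-1\in(0.57,0.63)$, while the width of the gap
grows like $2\sqrt{2V_0}$.

\begin{theorem}[Second and higher gaps]\label{th:two}
The set $\Sigma=\{\nu:\Omega_2(\nu)=\nu-1\}$ is finite, nonempty and contained in
$(4.46,4.65)$.

(a) Let $\nu$ lie in the second gap, with $\dist(\nu,\Sigma)\ge\theta$. The FGS is
linearly stable if $|\Delta_1|\ge\sqrt{1+2\gamma_1}+\theta$. If
$|\Delta_1|\le\sqrt{1+2\gamma_1}-\theta$, the quartet (\ref{rate}) is the only
spectrum off the imaginary axis.

(b) Within distance $\theta$ of $\Sigma$ there is an interval of $\nu$ on which
the FGS has a quartet with even eigenfunctions and $|\re\lambda|\ge c\beta_0$.
Here $c>0$ does not depend on $V_0$.

(c) The resonant values $\nu_0$ form a discrete set. In any gap, the FGS is
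linearly stable if $\nu$ is at distance at least $\theta$ from this set.
\end{theorem}

It suffices to prove each statement along arbitrary sequences $h\to0$,
$\nu\to\nu_0$, passing to subsequences when needed.

\begin{proof}[Proof of Theorem \ref{th:dip}]
Take $j=1$ and $\nu_0=2n+3$. By (\ref{bands}) and
Proposition~\ref{prop:crit}(c),
\begin{equation}\label{detune}
 \nu-\hat\omega_1-E_n=\nu-E_{n+1}+h(2P_n-n-1)+o(h).
\end{equation}
By (\ref{Pn}), $2P_n-n-1$ is positive for $n\le2$ and negative for $n\ge3$. Hence
$\Delta$ vanishes at an admissible point
$\nu_n^*=E_{n+1}-h(2P_n-n-1)+o(h)$ in the stated gap. This point defines
$\mu_n^*$. Since $\partial_\nu\hat\omega_1=o(1)$, we have
$\Delta=\Delta_n(1+o(1))$ whenever $\nu=\nu_n^*+o(h)$. For such $\nu$,
\[
 \nu+\hat\omega_1=E_{n+2}+h(2n+3-4P_n)+o(h).
\]
The bounds (\ref{Pn}) show that $4P_n\ne2n+3$ for every $n$, so (\ref{nonres})
holds. Formula (\ref{pair}) now gives (\ref{rate}).
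\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
Here $\nu_0\le3$. Since $\Omega_j\ge2$, the only resonance is $(3,1,0)$. By
Proposition~\ref{prop:crit}(a) and (\ref{detune}), a nonreal eigenvalue with
$\re\omega\ge0$ must belong to the odd class and tend to $2$, and it requires
$\nu=\nu_0^*+o(h)$. We have just checked that Proposition~\ref{prop:crit}(b)
applies to such $\nu$. It gives both statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
The function $\nu-\Omega_j(\nu)-2n-1$ is analytic, and negative for $\nu<3$. Its
zeros are therefore isolated. Only finitely many pairs $(j,n)$ can resonate in a
compact interval of $\nu$. Together with Proposition~\ref{prop:crit}(a), this
proves (c).

Since $2\sqrt3<\Omega_2<4$, the function $\nu-\Omega_2-1$ changes sign, and all
its zeros lie in $(1+2\sqrt3,5)$. At such a zero, (\ref{Pbounds}) gives $P>1.03$
and then $\Omega_2<3.65$. This proves the claims about $\Sigma$.

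For $3\le\nu_0\le5$ the resonances are $(3,1,0)$, $(5,1,1)$, and $(\nu_0,2,0)$
with $\nu_0\in\Sigma$. The first one produces nonreal eigenvalues only for
$\nu=\nu_0^*+o(h)$, which lies in the first gap. The second is treated as in
Theorem~\ref{th:one}. This proves (a).

Finally, choose $\nu_0\in\Sigma$ at which the sign changes. By continuity,
$\Delta$, taken with $j=2$ and $n=0$, vanishes at a point tending to $\nu_0$.
Condition (\ref{nonres}) holds because $\nu_0+\Omega_2=2\nu_0-1\in(7.9,8.3)$.
Also $\gamma>0$ by Lemma~\ref{lem:harm}(c). Applying (\ref{pair}) on a small
interval around this point, where $|\Delta|\le1$, we obtain (b).
\end{proof}

\subsection{Comparison with the published numerical results}

The depths used in \cite{KZA16} are too small for a quantitative test, but the
narrow window found there has the features described above. For $V_0=6$ the lowest
band is approximately $[-2.834,-2.785]$, so $\beta_0\approx0.049$. The reported
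window $1.586\lesssim\mu\lesssim1.625$ has a comparable width. At $\mu=1.615$ the
reported eigenvalue is $\lambda\approx0.0059+4.3990i$. Its real part is about
$0.12\beta_0$, and $\mu-\im\lambda\approx-2.784$ lies at the edge of the lowest
band. This suggests that the window is the dipole window with $n=0$.

The wider interval in \cite{KZA16} begins at $\mu\approx1.633$. This is close to
the point where the branches of continuous spectrum generated by bands $0$ and $2$
overlap. Theorem~\ref{th:one} shows that in a deep lattice this overlap causes no
instability. Neither does the overlap of the branches generated by bands $0$ and
$1$, in the middle of the first gap.

\section{Conclusion}\label{sec:concl}

We have proved that fundamental gap solitons of the repulsive GPE undergo
oscillatory instabilities in deep lattices, and that they are linearly stable away
from resonances between their internal oscillations and the lower bands. In the
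first gap this gives the stability diagram, with a single window whose position,
width and growth rate are determined by two constants of the harmonically trapped
condensate. The growth rate is of the same order as the bandwidth, so the
resonance is not a weak-coupling effect of the golden-rule type.

Several questions remain open. The threshold for $V_0$ is not explicit. The layers
excluded by (\ref{adm}) are not covered, and the ends of a window are located only
up to $o(\beta_n)$. We expect $\Sigma$ to consist of one point, but have not
proved this. Multi-hump solitons and nonlinear stability have not been considered.

\appendix

\section{The condensate in a harmonic well}\label{app:harm}

Here we prove Lemma~\ref{lem:harm}. The operators $L_\pm$ are those of the limit
problem. We use the standard facts that $\Phi$, the eigenfunctions and their
derivatives are $O(e^{-(1-\eta)y^2/2})$, and that $w=-\Phi'/\Phi$ satisfies $w>0$
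for $y>0$, with $w/y\to1$ and $w'\to1$ at infinity. Put $\rho=\Phi^2$ and $s=w'$.
The equation for $\Phi$ and its derivatives give
\begin{equation}\label{ric}
 s=w^2-y^2-\rho+\nu,\qquad s'=2w(s+\rho)-2y,\qquad
 s''=2ws'+2s(s+\rho)-4w^2\rho-2 .
\end{equation}

\emph{Shape of the profile.} First, $v=w/y$ is nondecreasing for $y>0$. Indeed,
(\ref{ric}) gives
\[
 (\rho y^2v')'=2\rho y^2f,\qquad f=v^2+v\rho-1 .
\]
On a maximal interval where $v'<0$, the function $\rho y^2v'$ vanishes at both
ends, so $f$ must pass from negative to positive values. But
$f'=(2v+\rho)v'+v\rho'<0$ there, a contradiction. It follows that $s\ge v>0$ and
$s(0)\le1$.

Second,
\begin{equation}\label{smax}
 s\le\nu^{1/3}.
\end{equation}
If $\sup s>1$, the supremum is attained at some $y>0$. Put $t=s+\rho$ at that
point. Then $s'=0$ gives $y=wt$, and hence $w^2=(\nu-t)/(t^2-1)$. Therefore
$w^2\rho\le(\nu-t)/(t+s)\le(\nu-s)/(2s)$. The condition $s''\le0$ now gives
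$s^2\le1+2w^2\rho\le\nu/s$.

Third, put $k=4s+2\rho$. By (\ref{ric}), $(\rho k)'=-8y\rho$. Monotonicity of $v$
implies
\[
 \rho k=8\int_y^\infty t\rho\,dt\le\frac8v\int_y^\infty w\rho\,dt=\frac{4\rho}v .
\]
Thus $k'=2wk-8y\le0$ for $y>0$.

\emph{Multiplicities.} We have $L_-\ge0$, with kernel spanned by $\Phi$, and
$L_+=L_-+2\rho>0$. For an eigenvalue $\Omega\ne0$,
\[
 2\Omega\int(|p|^2-|q|^2)=\int(\bar aL_+a+\bar bL_-b)>0 .
\]
So $\Omega$ is real and semisimple, and the stated normalization is possible. The
zero eigenvalue is exactly double because $\partial_\nu\Phi=L_+^{-1}\Phi$ and
\begin{equation}\label{slope}
 \int\Phi\,\partial_\nu\Phi\,dy>0 .
\end{equation}

Suppose that $\Omega>0$ has two independent eigenfunctions of the same parity.
Some combination then has $b(0)=b'(0)=0$ and $(a(0),a'(0))=(1,0)$ or $(0,1)$. The
functions $a_1=a/\Phi$ and $b_1=-b/\Phi$ satisfy
\[
 (\rho a_1')'=\rho(2\rho a_1+\Omega b_1),\qquad (\rho b_1')'=\Omega\rho a_1 .
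\]
Both remain positive for $y>0$, and $\rho b_1'$ is positive and increasing. Hence
$b$ is unbounded, a contradiction. Simplicity implies analyticity in $\nu$.

\emph{Frequencies.} Put $\mathcal D=\partial_y+w$, so that
$L_-=\mathcal D^*\mathcal D$. The numbers $\Omega_j^2$ are the eigenvalues of the
self-adjoint operator $\mathcal DL_+\mathcal D^*$. Its eigenfunctions are
$\mathcal Db=\Phi\xi$, where
\begin{equation}\label{xi}
 \xi=(b/\Phi)',\qquad \Omega\Phi a=-(\rho\xi)' .
\end{equation}
With $\mathcal L=-\partial_y^2+2w\partial_y$, the equation for $\xi$ is
$\Omega^2\xi=(\mathcal L+2s)^2\xi+2[\rho(2w\xi-\xi')]'$. Expanding the right-hand
side gives
\[
 \mathcal L^2\xi+k\mathcal L\xi-k'\xi'
 +(2\mathcal Ls+4s^2+4\rho s-8\rho w^2)\xi .
\]
The last bracket equals $4$ by (\ref{ric}). Thus, in $L^2(\rho\,dy)$,
\begin{equation}\label{lagr}
 \Omega^2\xi=(4+S+\mathcal L^2)\xi,\qquad
 S\xi=-\rho^{-1}(\rho k\xi')'=-k\xi''+8y\xi' .
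\end{equation}

The first two eigenfunctions of the Sturm--Liouville operator $S$ are $1$ and $y$,
with eigenvalues $0$ and $8$. Let $\xi$ be an even nonconstant eigenfunction of
$S$ with eigenvalue $\Lambda$. Then $\xi'$ is an odd eigenfunction, with
eigenvalue $\Lambda-8$, of the operator $-\partial_yk\partial_y+8y\partial_y$,
which is symmetric in $L^2(\rho k\,dy)$. On $y>0$ this operator maps the positive
function $y$ to $8y-k'\ge8y$. Hence it is at least $8$ on odd functions, and
$\Lambda\ge16$.

The min--max principle now gives $\Omega_1^2=4$, $\Omega_2^2>12$, and
$\Omega_j^2\ge20$ for $j\ge3$. Moreover, $\Omega^2\ge20$ for every even
nonconstant $\xi$. The dipole mode has $a\propto\Phi'$ and $b\propto-y\Phi$, so
\begin{equation}\label{kohn}
 (p_1^0,q_1^0)=(\Phi'-y\Phi,\ \Phi'+y\Phi)/\sqrt{2N}.
\end{equation}

Put $K=N^{-1}\int\Phi'^2$ and $I=N^{-1}\int\Phi^4$. The equation for $\Phi$ and
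the virial identity give $K+P+I=\nu$ and $I=4(P-K)$. Hence $\nu=5P-3K$ and $K<P$.
The trial function $\xi=y$ in (\ref{lagr}) yields
\begin{equation}\label{upper}
 \Omega_2^2\le12+4K/P<16 .
\end{equation}
So the second mode has odd $\xi$, that is, even $p$ and $q$. This proves (a).

\emph{Size of the condensate.} Since $\Phi$ is not Gaussian, the uncertainty
principle gives $K>1/(4P)$. This is the upper bound on $\nu$ in (\ref{Pbounds}).
Next, compare the minimizer $\Phi$ with the Gaussian that has the same $N$ and
$P$:
\[
 K+\frac I2\le\frac1{4P}+\frac{N}{4\sqrt{\pi P}} .
\]
A probability density $f$ with second moment $P$ satisfies
$\int f^2\ge3/(5\sqrt{5P})$ \cite{HL56}. For $f=\rho/N$ this gives
$N/\sqrt P\le5\sqrt5\,I/3$. Since $5\sqrt5/(6\sqrt\pi)<19/18$, we find
$K\le1/(4P)+I/36$, or equivalently $K\le9/(40P)+P/10$. Inserting this into
$\nu=5P-3K$ and (\ref{upper}) proves (b).

\emph{Coupling constants.} At a resonance,
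$(-\partial_y^2+y^2-2n-1)q=-\rho(2q+p)$. For large $y$, therefore,
\begin{equation}\label{tail0}
 (q/F_n)'=-F_n^{-2}\int_y^\infty F_n\rho(2q+p)\,dt=O(e^{-(1-\eta)y^2}).
\end{equation}
So $\gamma$ exists. If $\gamma=0$, then $q$ and $q'$ are $O(e^{-y^2})$.

For $\nu=2n+3$ we have in the same way
$(\Phi/F_{n+1})'=-F_{n+1}^{-2}\int_y^\infty F_{n+1}\Phi^3dt$. Hence
$\Phi/F_{n+1}$ has a limit $A$, and
$|\Phi/F_{n+1}-A|\le o(1)\sup_{t\ge y}|\Phi/F_{n+1}|$ as $y\to\infty$. If $A=0$,
then $\Phi$ would vanish for large $y$. Thus $A\ne0$. Formula (\ref{gamma})
follows from (\ref{kohn}) and $(\partial_y+y)F_{n+1}=\sqrt{2n+2}\,F_n$.

It remains to treat the breathing resonance, where $\nu=1+\Omega_2<5$. The
function $\xi$ minimizes the Rayleigh quotient of $S+\mathcal L^2$,
\[
 \int\rho\,[\xi''^2+(6s+2\rho)\xi'^2]\,dy\Big/\int\rho\,\xi^2dy,
\]
among odd functions. Replacing $\xi'$ by $|\xi'|$ preserves the numerator, and it
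increases the denominator unless $\xi'$ has one sign. So we may take $\xi\ge0$ for
$y>0$.

Let $g$ solve $(L_-+\Omega_2)g=0$ with $g(0)=1$ and $g'(0)=0$. It is positive
because $L_-\ge0$, and $g,g'=O(e^{(1+\eta)y^2/2})$. The function
$r=(g\Phi)'/(g\Phi)$ satisfies
\[
 r'+(r+2w)r=\Omega_2-2s,\qquad r(0)=0 .
\]
By (\ref{smax}), $2s\le2\cdot5^{1/3}<2\sqrt3<\Omega_2$. Hence $(g\Phi)'>0$ for
$y>0$. Using $(L_-+\Omega_2)q=-\rho a$ and (\ref{xi}), we obtain
\[
 \lim_{y\to\infty}(gq'-g'q)=\int_0^\infty g\rho a\,dy
 =\frac1{\Omega_2}\int_0^\infty(g\Phi)'\rho\,\xi\,dy>0 .
\]
If $\gamma$ were zero, the limit on the left would vanish. This proves (c).

\section{Tunnelling estimates and construction of the soliton}\label{app:cell}

The estimates of this appendix are one-dimensional versions of standard
semiclassical arguments \cite{Harrell79,HS84}. We derive them in the form needed
here. Throughout, $\eta>0$ is arbitrarily small.

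\subsection{Growth and decay}

If $H\psi=E\psi$, the quantity $Q=|\psi'|^2+(1+W)|\psi|^2$ satisfies
$|Q'|\le(2\sqrt W+C)Q$. Also $|t-y|\le2\ell+h\ell|d(t)-d(y)|$. Hence the transfer
matrix between $y$ and $t$ is bounded by
\begin{equation}\label{gron}
 \tO(1)\,e^{(1+\eta)|d(t)-d(y)|}.
\end{equation}
In particular, (\ref{gron}) bounds $\Gamma_E$ and $\partial_y\Gamma_E$, where
$\Gamma_E(y,t)$ is the solution with $\Gamma_E=0$ and $\partial_y\Gamma_E=-1$ at
$y=t$.

On $[0,\ell]$ we have $4y^2/\pi^2\le W\le y^2$ and $|d''|\le1$. Let $X$ be a
scalar or vector solution of $X''=(W+O(1))X$ that is bounded in $L^2(0,\ell)$ and
satisfies $\re(\bar X\cdot X')(\ell)\le0$. Then
\begin{equation}\label{agmon}
 |X|+|X'|\le C_\eta e^{-(1-\eta)d}\quad\text{on }[0,\ell].
\end{equation}
Indeed, $|X|''\ge(W-C)|X|$, and $\cosh[(1-\eta)(d(\ell)-d)]$ is a supersolution on
$[Y_\eta,\ell]$ for a large fixed $Y_\eta$. The maximum principle and local
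estimates give (\ref{agmon}). If $X$ is a real scalar solution with $X'(\ell)=0$
and $X(Y_\eta)\ge c>0$, the subsolution $\cosh[(1+\eta)(d(\ell)-d)]$ gives
\begin{equation}\label{lower}
 X\ge c_\eta e^{-(1+\eta)d}\quad\text{on }[Y_\eta,\ell].
\end{equation}

Fix a large $Y$. Let $e_E$ solve $He_E=Ee_E$ on $[Y,\ell]$, with $e_E(Y)=0$ and
$e_E(\ell)=1$, and extend it by zero to $[0,Y]$. Comparison with
$\cosh[(1-\eta)(d-d(Y_\eta))_+]$ shows that
\[
 |e_E|\le C_\eta e^{-(1-\eta)(d(\ell)-d)},\qquad e_E'(Y)=\tO(\ep).
\]
The function $\kappa(E)=e_E'(\ell)$ is analytic, and real for real $E$. In the
variable $(y-\ell)/\sqrt h$ the equation tends to $e''=e$, so
$\kappa=h^{-1/2}(1+o(1))$.

\subsection{Response of the central well}

Fix a parity class. Let $\mathcal Q$ be $H^1(0,\ell)$ with the squared norm
$\int[|f'|^2+(1+y^2)|f|^2]$, and with $f(0)=0$ in the odd class. Consider
\[
 \mathcal A(\omega)=H-\nu+\phi^2T-\omega J:\ \mathcal Q\to\mathcal Q^*
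\]
with the Neumann condition at $\ell$, where $\phi$ is as in
Proposition~\ref{prop:ex}. Everything in this subsection also applies to the scalar
operator $H-E$. That case does not involve $\phi$, and it is the only case used to
construct $\phi$.

As $h\to0$, sequences bounded in $\mathcal Q$ are precompact in $L^2(0,\infty)$,
and the coefficients converge locally uniformly. Hence the resolvent
$\mathcal G=\mathcal A^{-1}$ converges in norm to that of the limit problem, away
from the limit eigenvalues. Eigenvalues and spectral projections converge, with
algebraic multiplicities. By G{\aa}rding's inequality, $\mathcal G$ is also
uniformly bounded there as a map $\mathcal Q^*\to\mathcal Q$.

A solution of (\ref{bdg}) on $[0,\ell]$ with the given parity satisfies
$\mathcal AX=\delta_\ell X'(\ell)$, where $\delta_\ell$ is the Dirac mass at
$\ell$. Thus
\[
 X(\ell)=R(\omega)X'(\ell),\qquad R=(\mathcal G\delta_\ell)(\ell).
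\]
Put $\mathcal K=\diag(\kappa(\nu+\omega),\kappa(\nu-\omega))$ and
$U=\diag(e_{\nu+\omega},e_{\nu-\omega})\mathcal K^{-1}$. Then
$\mathcal AU=\delta_\ell+r$, where $r=\phi^2TU-\delta_YU'(Y+0)$. We have
$\|r\|_{\mathcal Q^*}=\tO(\ep)$ and $\int U^Tr=\tO(\ep^2)$. Since $\mathcal A$
equals its transpose,
\begin{equation}\label{R0}
 R=\mathcal K^{-1}-\int U^Tr+\int r^T\mathcal Gr=\mathcal K^{-1}+\tO(\ep^2)
\end{equation}
at any fixed distance from the limit eigenvalues.

A small fixed disc around $\Omega_j$ contains one simple Neumann eigenvalue
$\omega_j$, which is real by symmetry. Normalize its real eigenfunction
$X_j=(p_j,q_j)^T$ by $\int_0^\ell(p_j^2-q_j^2)=1$. By (\ref{agmon}),
$X_j(\ell)=\tO(\ep)$. The polar part of $\mathcal G$ is
$X_jX_j^T/(\omega_j-\omega)$. Subtracting it and applying the maximum principle to
(\ref{R0}), we get throughout the disc
\begin{equation}\label{R1}
 R=\frac{X_j(\ell)X_j(\ell)^T}{\omega_j-\omega}+\mathcal K^{-1}+\tO(\ep^2),
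\end{equation}
with an analytic remainder.

\subsection{Bloch waves}

Let $R_e(E)$ and $R_o(E)$ be the even and odd responses of $H-E$. Splitting a
solution $\psi$ into even and odd parts shows that $\psi(y+2\ell)=\tau\psi(y)$
exactly when
\begin{equation}\label{floq}
 (\tau+1)\psi(\ell)=R_e(\tau-1)\psi'(\ell),\qquad
 (\tau-1)\psi(\ell)=R_o(\tau+1)\psi'(\ell).
\end{equation}
Thus Bloch waves are characterized by $\psi(\ell)^2=R_eR_o\psi'(\ell)^2$, and the
bands are the closures of the real intervals where $R_eR_o<0$.

In the disc $|E-2n-1|\le1/2$, one of the two responses is
$\kappa^{-1}+\tO(\ep^2)$. The other has the additional pole
$f_n(\ell)^2/(E_n-E)$, where $f_n$ is the Neumann eigenfunction normalized in
$L^2(0,\ell)$. By Rouch\'e's theorem this response has one zero in the disc. The
pole and the zero are the two band edges, so
\begin{equation}\label{Bn}
 B_n=\kappa(E_n)f_n(\ell)^2(1+\tO(\ep^2))=\ep^{2+o(1)}.
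\end{equation}
The last equality uses (\ref{agmon}) and (\ref{lower}). The maximum principle also
gives
\[
 R_eR_o=\tilde\kappa^{-2}\,\frac{E-E_n-B_n}{E-E_n},\qquad
 \tilde\kappa=\kappa(1+\tO(\ep^2)),
\]
with $\tilde\kappa$ analytic in the disc and real on the real axis. We can
therefore parametrize the Bloch waves in the disc by a complex number $\zeta$:
\begin{equation}\label{zeta}
 E=E_n+\frac{B_n}2\Big(1+\frac{\zeta+\zeta^{-1}}2\Big),\qquad
 \psi(\ell)=1-\zeta,\qquad \psi'(\ell)=-\tilde\kappa(1+\zeta).
\end{equation}
For $|\zeta|\le2$, the equation in (\ref{floq}) without a pole gives
$\tau=\pm\zeta+\tO(\ep^2)$. The region $|\zeta|<1$ corresponds to the disc with
the band removed. It is connected and $|\tau|\ne1$ in it, so $\psi$ decays there.
Outside these discs, the decaying Bloch wave is given by the last two formulas in
(\ref{zeta}) with $\zeta=0$.

We need two consequences. First, if $\dist(E,\spec H)\ge h^M/2$, then $\zeta$ and
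$\tau$ are $\tO(\ep^2)$. Applying (\ref{gron}) backwards from each barrier top, we
find
\begin{equation}\label{psidecay}
 |\psi(y)|\le\tO(1)\,e^{-(1-\eta)(d(y)-d(\ell))},\qquad y\ge\ell .
\end{equation}
Second, let $E$ be nonreal, let band $n$ be the nearest one, and suppose that
$D=\dist(E,\spec H)\ge B_n$. The Weyl function $m=\psi'(\ell)/\psi(\ell)$ is
$O(h^{-1/2})$ within distance $D/2$ of $E$, and $m(\bar E)=\overline{m(E)}$.
Green's formula and Cauchy's estimate give
\begin{equation}\label{weyl}
 \int_\ell^\infty|\psi|^2dy=|\psi(\ell)|^2\,\frac{\im m}{\im E}
 \le\frac{C}{\sqrt h\,D}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:ex}}

For $y\ge\ell$ consider
\[
 \phi(y)=c\,\psi(y)+\int_y^\infty\Gamma_\nu(y,t)\phi(t)^3dt,
\]
where $\psi$ is the decaying Bloch wave at $E=\nu$. Use the norm
$\sup e^{(1-\eta)(d-d(\ell))}|\phi|$. By (\ref{gron}) and (\ref{psidecay}), both
$\psi$ and the cubic integral operator have norm $\tO(1)$. The contraction
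principle gives a solution for $|c|\le\ep^{1/2}$. It is analytic in $c$, and in
$\nu$ within distance $h^M/2$ of an admissible value. Eliminating $c$, we obtain
the boundary relation
\begin{equation}\label{robin}
 \phi'(\ell)=m(\nu)\phi(\ell)+G(\phi(\ell),\nu),\qquad
 |G(t,\nu)|\le\tO(1)|t|^3,
\end{equation}
with $G$ analytic and $m(\nu)=-h^{-1/2}(1+o(1))<0$.

Now let $\phi_0$ be the positive minimizer of
\[
 \int_0^\ell[\phi'^2+(W-\nu)\phi^2+\phi^4/2]\,dy-m\phi(\ell)^2 .
\]
It satisfies $\phi_0^2\le\nu$. Using $\Phi$ as a trial function, compactness and
the uniqueness of $\Phi$, we get $\phi_0-\Phi\to0$ in $\mathcal Q$. Estimate
(\ref{agmon}) applies, so $\phi_0(\ell)=\tO(\ep)$.

The linearization at $\phi_0$ is uniformly coercive on $\mathcal Q$, because the
limit operator $L_+$ is positive and $-m>0$. On the ball of radius $\ep^2$ around
$\phi_0$, the term $G$ is $\tO(\ep^3)$ and has Lipschitz constant $\tO(\ep^2)$. A
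second contraction gives a solution $\phi=\phi_0+\tO(\ep^3)$ on $[0,\ell]$ with
$\phi'(0)=0$ and (\ref{robin}). It is smooth in $\nu$. Attaching the tail and
reflecting, we obtain a solution on $\mathbb R$ with the stated decay.

Finally, $\chi=\partial_\nu\phi$ solves $L_+\chi=\phi$ with
$\chi'(\ell)=(m+o(1))\chi(\ell)+\tO(\ep)$. Coercivity gives
$\chi-\partial_\nu\Phi\to0$ in $\mathcal Q$. Cauchy's estimates for the tail then
give $\|\chi\|_{L^2(\mathbb R)}=\tO(1)$. \hfill$\square$

\section{The Evans function and its zeros}\label{app:evans}

\subsection{Definition of the Evans function}

Let $\psi_\pm$ be the Bloch waves (\ref{zeta}) at $E=\nu\pm\omega$, with
parameters $|\zeta_\pm|\le2$. By (\ref{gron}), applied from the nearest barrier
top, $|\psi_\pm|\le\tO(\ep^{-1})3^{y/2\ell}$ for $y\ge\ell$. For
$c=(c_+,c_-)^T$ consider
\[
 X(y)=\begin{pmatrix}c_+\psi_+\\c_-\psi_-\end{pmatrix}
 +\int_y^\infty\diag(\Gamma_{\nu+\omega},\Gamma_{\nu-\omega})(y,t)\,
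 \phi(t)^2\,TX(t)\,dt .
\]
In terms of the norm $\|X\|=\sup_{y\ge\ell}3^{-y/2\ell}|X|$, the integral and its
derivative are at most $\tO(1)e^{-2(1-\eta)d(y)}3^{y/2\ell}\|X\|$. So the integral
operator has norm $\tO(\ep^2)$, and the equation has a solution analytic in the
parameters. The integral term is $\tO(\ep)|c|$ in $L^2(\ell,\infty)$, and so are
its value and derivative at $\ell$. With $Z=\diag(\zeta_+,\zeta_-)$, it follows
that
\begin{equation}\label{ext}
 X'(\ell)=-[\mathcal K(1+Z)+\tO(\ep)]\,c,\qquad
 X(\ell)-\mathcal K^{-1}X'(\ell)=[2+\tO(\ep)]\,c .
\end{equation}
For nonreal $\omega$ and $|\zeta_\pm|<1$, these solutions make up the whole
two-dimensional space of solutions of (\ref{bdg}) in $L^2(\ell,\infty)$. An
eigenfunction must therefore satisfy
\begin{equation}\label{match}
 [2+\tO(\ep)]\,c=(R-\mathcal K^{-1})X'(\ell),\qquad c\ne0 .
\end{equation}

Let $\omega$ be close to $\Omega_j$. On $[0,\ell]$ we have
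$X=tX_j+O(|X'(\ell)|)$ in $\mathcal Q$, where
$(\omega_j-\omega)t=X_j(\ell)^TX'(\ell)$. By (\ref{R1}), condition (\ref{match})
becomes $[2+\tO(\ep)]c=tX_j(\ell)$. Hence $t\ne0$, and we take $t=1$. Then
\begin{equation}\label{amp}
 c=\tfrac12X_j(\ell)+\tO(\ep^2),\qquad X=X_j+\tO(\ep)\ \text{ on }[0,\ell].
\end{equation}
The remaining condition is
\[
 \omega-\omega_j=\tfrac12X_j(\ell)^T\mathcal K(1+Z)X_j(\ell)+\tO(\ep^3).
\]
It forces $\omega-\omega_j=\tO(\ep^2)$, so $\mathcal K$ may be evaluated at
$\omega_j$. Define the real numbers
\[
 g_+=\tfrac12\kappa(\nu+\omega_j)p_j(\ell)^2,\qquad
 g_-=\tfrac12\kappa(\nu-\omega_j)q_j(\ell)^2,\qquad
 \hat\omega_j=\omega_j+g_++g_- .
\]
Both $g_\pm$ are $\tO(\ep^2)$. The nonreal eigenvalues near $\Omega_j$ in the
given parity class are exactly the nonreal zeros, with $|\zeta_\pm|<1$, of the
Evans function
\begin{equation}\label{evans}
 \mathcal E=\omega-\hat\omega_j-g_+\zeta_+-g_-\zeta_-+\tO(\ep^3).
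\end{equation}

\subsection{The coupling constant}

We claim that
\begin{equation}\label{coupl}
 \nu-\omega_j-E_n=O(\ep)\quad\Longrightarrow\quad 2g_-/B_n\to\gamma .
\end{equation}
Both $q_j$ and $f_n$ have zero derivative at $\ell$. Hence, for $y\ge Y_\eta$,
\[
 (q_j/f_n)'=f_n^{-2}\int_y^\ell
 f_n\big[(\nu-\omega_j-E_n)q_j-\phi^2(2q_j+p_j)\big]dt .
\]
By (\ref{agmon}) and (\ref{lower}), this is bounded by
$C_\eta(\ep e^{4\eta d}+e^{-(2-6\eta)d})$. Integrate from a fixed point $y$ to
$\ell$, let $h\to0$, and then let $y\to\infty$. This gives
$q_j(\ell)^2/f_n(\ell)^2\to\gamma$, and (\ref{coupl}) follows from (\ref{Bn}).

\subsection{Proof of Proposition \ref{prop:crit}(a)}

\emph{The eigenvalues are bounded.} Multiply (\ref{bdg}) by $\bar X$, integrate,
and take the imaginary part. For nonreal $\omega$ this gives
\begin{equation}\label{neutral}
 \int_0^\infty|p|^2dy=\int_0^\infty|q|^2dy .
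\end{equation}
Multiplying only the second equation by $\bar q$, and using $H\ge0$ and
(\ref{neutral}), we get $\re\omega\le\nu+\|\phi\|_\infty^2$. Also
$|\im\omega|\le\|\phi\|_\infty^2$, since this is the norm of the skew-adjoint part
of $J(H-\nu+\phi^2T)$. So we may assume that $\omega$ converges. Conditions
(\ref{R0}) and (\ref{match}) are incompatible, so the limit is $0$ or some
$\Omega_j$ of the given parity.

\emph{The limit is not zero.} Only the even class is concerned. Near zero the
Neumann problem has two eigenvalues $\pm\omega_0$, and
$(\omega^2-\omega_0^2)\mathcal G$ is analytic and bounded in a fixed disc. Apply
it at $\omega=0$ to $\mathcal A(0)(\phi,-\phi)^T$, which is $\tO(\ep)$ in
$\mathcal Q^*$. This gives $\omega_0^2=\tO(\ep)$. By the maximum principle,
$(\omega^2-\omega_0^2)(R-\mathcal K^{-1})=\tO(\ep^2)$ in the disc. Hence
(\ref{R0}) holds for $|\omega|\ge h^M/2$, which excludes such $\omega$.

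Suppose that $|\omega|<h^M/2$, and normalize $X$ in $L^2(0,\ell)$. Now
$\zeta_\pm=\tO(\ep^2)$, so $X'(\ell)=-(\mathcal K+\tO(\ep))X(\ell)$. By
(\ref{agmon}), $c=\tO(\ep)$. By (\ref{psidecay}),
$\|X\|_{L^2(\ell,\infty)}=\tO(\ep)$. Thus a subsequence of $X$ converges to a
nonzero multiple of $(\Phi,-\Phi)^T$. On the other hand,
$L_+\partial_\nu\phi=\phi$ and $L_-\phi=0$ imply
\[
 \omega^2\int b\,\partial_\nu\phi\,dy=\omega\int a\phi\,dy=\int bL_-\phi\,dy=0 .
\]
Dividing by $\omega^2$ and passing to the limit contradicts (\ref{slope}).

\emph{The limit is resonant.} Let $\omega\to\Omega_j$, and normalize $X$ as in
(\ref{amp}). Then $\int_0^\ell(|p|^2-|q|^2)\to1$, so (\ref{neutral}) requires
\begin{equation}\label{mass}
 |c_-|^2\int_\ell^\infty|\psi_-|^2dy\ge1-o(1).
\end{equation}
Let $D=\dist(\nu-\omega,\spec H)$, and let band $n$ be the nearest one. If
$D\ge\ep$, the left side of (\ref{mass}) is $\tO(\ep)$ by (\ref{weyl}). Hence
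$D<\ep$, and $(\nu_0,j,n)$ is a resonance. Then (\ref{amp}) and (\ref{coupl}) give
$h^{-1/2}|c_-|^2\le CB_n$. Using (\ref{weyl}) and (\ref{mass}) once more, we
obtain
\begin{equation}\label{near}
 |\nu-\omega-E_n|\le CB_n .
\end{equation}
Since $\omega-\hat\omega_j=\tO(\ep^2)$, part (a) follows.

\subsection{Proof of Proposition \ref{prop:crit}(b)}

Condition (\ref{nonres}) gives $\zeta_+=\tO(\ep^2)$. If a nonreal eigenvalue tends
to $\Omega_j$, then (\ref{near}), (\ref{evans}) and (\ref{coupl}) show that
$\Delta$ is bounded and that $\zeta=\zeta_-$ stays away from zero. This settles
the case $\Delta_\infty=\pm\infty$.

Let $\Delta_\infty$ be finite. Use (\ref{zeta}), with $E=\nu-\omega$, to regard
$\mathcal E$ as a function of $\zeta$ on an annulus $r_0\le|\zeta|\le2$, where
$r_0>0$ is arbitrarily small. This function is analytic, including across the unit
circle, which represents the band and its edges. It is real for real $\zeta$,
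because $\nu+\omega$ then lies in a gap. By (\ref{Delta}), (\ref{Bn}),
(\ref{evans}) and (\ref{coupl}),
\begin{equation}\label{quad}
 -\frac{4\zeta}{B_n}\,\mathcal E\ \longrightarrow\
 (1+2\gamma)\zeta^2-2\Delta_\infty\zeta+1
\end{equation}
uniformly on the annulus. By Hurwitz's theorem, the zeros of $\mathcal E$ approach
the roots of this polynomial, with exactly one zero near each simple root inside
the annulus.

If $\Delta_\infty^2>1+2\gamma$, the roots are real and simple. The nearby zeros
are then real by conjugation symmetry, and they give real $\omega$. If
$\Delta_\infty^2<1+2\gamma$, the roots are
\[
 \zeta=\frac{\Delta_\infty\pm i\sqrt{1+2\gamma-\Delta_\infty^2}}{1+2\gamma},
 \qquad |\zeta|^2=\frac1{1+2\gamma}<1 .
\]
The two nearby zeros give nonreal $\omega$ and decaying eigenfunctions. By
(\ref{evans}), $\omega-\hat\omega_j=\frac12B_n(\gamma\zeta+o(1))$, which is
(\ref{pair}).

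\subsection{Proof of Proposition \ref{prop:crit}(c)}

Let $a=p_1+q_1$ and $b=p_1-q_1$. We use the exact identities $L_+\phi'=-W'\phi$
and $L_-(y\phi)=-2\phi'$. Integrate them against $a$ and $b$ over $[0,\ell]$. The
boundary terms are $\tO(\ep^2)$, so
\[
 \omega_1^2\int_0^\ell a\,y\phi\,dy=2\int_0^\ell a\,W'\phi\,dy+\tO(\ep^2).
\]
Here $W'=2y-\frac43hy^3+O(h^2y^5)$. The function $a$ tends to a multiple of
$\Phi'$, with the uniform bound (\ref{agmon}). Since
$\int y^3\Phi\Phi'\big/\int y\Phi\Phi'=3P$, we find
$\omega_1^2=4-8hP+o(h)$. This gives the first formula.

For the second, perturbation theory for a simple eigenvalue and
Proposition~\ref{prop:ex} give
\[
 \partial_\nu\omega_1=\int_0^\ell X_1^T(2\phi\,\partial_\nu\phi\,T-1)X_1\,dy
 \ \longrightarrow\ \Omega_1'(\nu_0)=0 .
\]
They also show that $\partial_\nu X_1$ is bounded in $\mathcal Q$. Since
$X_1(\ell)=\tO(\ep)$, we have $\partial_\nu g_\pm=\tO(\ep)$, and hence
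$\partial_\nu\hat\omega_1\to0$. \hfill$\square$

\end{document}
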